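\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\KWP}{\mathsf{KWP}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\pw}[1]{\mathcal{P}^{#1}(\Ord)}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\trcl}{trcl}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
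\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem*{remark}{Remark}

\title{The reach of symmetric extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karagila and Schilhan proved that over $\ZFC$ a symmetric system of size $\kappa$ forces the Kinna--Wagner Principle $\KWP^*_{\kappa^+}$, and that in $\ZF$ every set lies in a symmetric extension of $\HOD$. We strengthen both theorems. We bound the Kinna--Wagner degree by the indices of the groups in the filter, and show that the degrees obtained from $\Add(\omega,\lambda)$ with a group of size at most $\kappa$ are exactly the ordinals up to and including $\min\{\kappa,2^\lambda\}^+$. In particular, a single Cohen real gives exactly the degrees $\alpha\leq(2^{\aleph_0})^+$. This answers three of their questions. We then show that every model of $\ZF$ is itself a class symmetric extension of its $\HOD$, and even of its stable core, equipped with the stability predicate.
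\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One way to understand a method for building models is to ask which models it can reach. For symmetric extensions this question has two sides. Starting from the ground model, we can ask how badly a system of a given size can violate the Axiom of Choice. Starting from an arbitrary model of $\ZF$, we can ask how much of it the method recovers from an inner model of $\ZFC$.

The first is measured by the principles originating with Kinna and Wagner \cite{KW} and Monro \cite{Monro}. The principle $\KWP^*_\alpha$ says that every set is the image of a subset of $\pw{\alpha}$, and the \emph{degree} of a model is the least $\alpha$ for which this holds. The finite levels were studied by Monro and by Shani \cite{Shani}. The Bristol model \cite{Bristol} and the work of Hayut and Shani \cite{HS} show that a Cohen extension has intermediate models of arbitrarily large degree. But only set-many of these can be symmetric extensions by Cohen forcing itself. Karagila and Schilhan \cite[Theorem~11.7, Corollary~11.8]{KS} proved that over $\ZFC$ a system $(\PP,\sG,\sF)$ with $|\PP\cup\sG|=\kappa$ forces $\KWP^*_{\kappa^+}$. They asked whether some $\alpha<\kappa^+$ always suffices, and whether for Cohen forcing the resulting bound $(2^{\aleph_0})^+$ can be lowered, perhaps to $\omega_1$.

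The second side begins with Vop\v{e}nka's theorem that every set of ordinals is generic over $\HOD$ \cite{VH}. Extending work of Grigorieff \cite{Grigorieff}, Karagila and Schilhan \cite[Theorem~12.2]{KS} proved in $\ZF$ that each set belongs to some symmetric extension of $\HOD$. Under the Axiom of Choice more was known. Friedman \cite{Friedman} showed that the whole universe is class generic over $\HOD$ with an additional predicate, and even over the inner model constructed from that predicate, the \emph{stable core}. Hamkins and Reitz \cite{HR} showed that some predicate is needed.

In this paper we first improve the upper bound on the degree. Over $\ZFC$, if $\PP$ is $\kappa^+$-c.c.\ and the groups in $\sF$ have index at most $\kappa$, then $\KWP_{\kappa^+}$ is forced, however large $\PP$ and $\sG$ are. There is also a version over choiceless ground models (see Theorem~\ref{thm:upper} and Corollary~\ref{cor:upper}). We then prove the matching lower bound and fill in all values below it: the degrees obtained from $\Add(\omega,\lambda)$ with a group of size at most $\kappa$ are exactly the ordinals $\alpha\leq\min\{\kappa,2^\lambda\}^+$ (see Theorem~\ref{thm:spectrum}). This settles Questions~7.11, 11.9 and 11.10 of \cite{KS}.

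Finally, we pass from single sets to the universe, and from $\HOD$ to the stable core. Every model of $\ZF$ is a class symmetric extension of its stable core, and of its $\HOD$, by a system definable from the stability predicate (see Theorem~\ref{thm:core}).

\section{Symmetric systems and Kinna--Wagner Principles}

Our notation follows \cite{KS}. A symmetric system $\sS=(\PP,\sG,\sF)$ consists of a forcing notion, a group of its automorphisms, and a normal filter of subgroups. We write $\sym(\dot x)$ for the stabiliser of a name, $\HS$ for the class of hereditarily symmetric names, and $\HS_\xi$ for those of rank at most $\xi$. The symmetric extension is $V[G]_\sS=\{\dot x^G:\dot x\in\HS\}$. All generic filters are fully generic.

We write $\pi g$ for the image of a generic filter $g$ under $\pi\in\sG$. It is again generic, and $\pi(\dot x)^{\pi g}=\dot x^g$. In particular, $\dot x^{\pi g}=\dot x^g$ when $\pi\in\sym(\dot x)$.

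\begin{lemma}\label{lem:member}
Let $\dot z$ be a $\PP$-name and $H\in\sF$, and suppose that $\dot z^{\pi g}=\dot z^g$ for all generic $g$ and all $\pi\in H$. If $\dot z^G\subseteq V[G]_\sS$, then $\dot z^G\in V[G]_\sS$.
\end{lemma}

\begin{proof}
The name $\{(p,\dot y):\dot y\in\HS_\xi,\ p\Vdash\dot y\in\dot z\}$ is fixed by $H$, and for large enough $\xi$ its value is $\dot z^G$.
\end{proof}

Let $\pw{0}=\Ord$, let $\pw{\alpha+1}$ be the class of subsets of $\pw{\alpha}$, and take unions at limits. These classes are transitive and increasing, they exhaust the universe, and membership in them is absolute. If $\alpha>0$, each element of $\pw{\alpha}$ is a subset of $\pw{\gamma}$ for some $\gamma<\alpha$.

\begin{definition}
$\KWP_\alpha$ states that every set injects into $\pw{\alpha}$, and $\KWP^*_\alpha$ states that every set is the image of a subset of $\pw{\alpha}$. The \emph{degree} of a model is the least $\alpha$ such that it satisfies $\KWP^*_\alpha$.
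\end{definition}

We use two known facts, both proved in \cite[\S3]{KS2}. The second is the Balcar--Vop\v{e}nka--Monro theorem.

\begin{prop}\label{prop:facts}
\leavevmode
\begin{enumerate}
\item $\KWP_\alpha\to\KWP^*_\alpha\to\KWP_{\alpha+1}$. The first implication reverses when $\alpha$ is $0$ or a limit.
\item If $M$ and $N$ are transitive models of $\ZF$, $M\models\KWP^*_\alpha$, and $\pw{\alpha+1}^M=\pw{\alpha+1}^N$, then $M=N$.\qed
\end{enumerate}
\end{prop}

To count levels exactly we use a version of the Quine--Rosser pair. For $i<2$, let $s_i(x)=2\cdot x+i+1$ if $x$ is an ordinal, and let $s_i(x)=\{s_i(y):y\in x\}$ otherwise. The value $s_i(x)$ is never empty, so it is an ordinal only when $x$ is. By induction, $(i,x)\mapsto s_i(x)$ is injective and each $s_i$ maps $\pw{\alpha}$ into itself. Thus
\[[x,y]=\{s_0(u):u\in x\}\cup\{s_1(v):v\in y\}\]
is an absolute pairing function, and $[x,y]\subseteq\pw{\alpha}$ whenever $x,y\subseteq\pw{\alpha}$. Longer tuples are formed by iteration.

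\section{The Scott analysis of a symmetric system}

In this section $V\models\ZF+\KWP_\beta$. The case of $\ZFC$ is $\beta=0$. Fix a system $\sS=(\PP,\sG,\sF)$ and a generic $G$, and let $M=V[G]_\sS$ and $\Gamma=\{\pi G:\pi\in\sG\}$. We let $\iota\in V$ be an injection into $\pw{\beta}$, defined on $\PP$, on $\sF$, and on whichever set of names is under discussion.

\subsection{Types}
The next definition adapts Hjorth's version of the Scott analysis for group actions \cite[Chapter~6]{Hjorth}.

\begin{definition}
For $g\in\Gamma$ and $H\in\sF$, define by recursion $t_\alpha(g,H)=[a,b]$, where
\begin{align*}
a&=\{\iota(p):\tau\in H,\ p\in\tau g\},\\
b&=\{[\gamma,\iota(K),t_\gamma(\tau g,K)]:\gamma<\alpha,\ K\in\sF,\ \tau\in H\}.
\end{align*}
We write $g\equiv^H_\alpha g'$ if $t_\alpha(g,H)=t_\alpha(g',H)$.
\end{definition}

In other words, $g\equiv^H_\alpha g'$ if and only if
\begin{enumerate}
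\item[(a)] $\bigcup_{\tau\in H}\tau g=\bigcup_{\tau\in H}\tau g'$, and
\item[(b)] for all $\gamma<\alpha$, $K\in\sF$ and $\tau\in H$ there is $\tau'\in H$ with $\tau g\equiv^K_\gamma\tau'g'$, and likewise with $g$ and $g'$ exchanged.
\end{enumerate}
These relations become finer as $\alpha$ grows, and at a limit we get the intersection of the earlier ones. Also, $t_\alpha(\tau g,H)=t_\alpha(g,H)$ for $\tau\in H$.

\begin{lemma}\label{lem:level}
$t_\alpha(g,H)$ belongs to $M$ and is a subset of $\pw{\beta+\alpha}$.
\end{lemma}

\begin{proof}
By induction on $\alpha$. A triple in $b$ with first entry $\gamma$ belongs to $M$ and is a subset of $\pw{\beta+\gamma}$, so it is an element of $\pw{\beta+\alpha}$. Hence $t_\alpha(g,H)\subseteq M\cap\pw{\beta+\alpha}$. If $g=\pi G$, the value $t_\alpha(\pi G,H)$ does not change when $G$ is moved by an element of $\pi^{-1}H\pi\in\sF$. This holds for every generic, so Lemma~\ref{lem:member} applies.
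\end{proof}

\begin{lemma}\label{lem:determine}
Let $\dot x\in\HS$ and $H\in\sF$ with $H\leq\sym(\dot x)$. If $g\equiv^H_\alpha g'$ and $\dot x^g\subseteq\pw{\alpha}$, then $\dot x^g=\dot x^{g'}$.
\end{lemma}

\begin{proof}
By (a), each $p\in g$ lies in $\tau g'$ for some $\tau\in H$, and $\dot x^{\tau g'}=\dot x^{g'}$. Applying this to conditions which force the relevant statements, we see that $\dot x^{g'}\subseteq\pw{\alpha}$ and that $\dot x^g$ and $\dot x^{g'}$ contain the same ordinals. This proves the case $\alpha=0$.

We continue by induction. For $\alpha>0$ it suffices, by symmetry, to show $\dot x^g\subseteq\dot x^{g'}$. Let $(p,\dot y)\in\dot x$ with $p\in g$. Choose $\gamma<\alpha$ with $\dot y^g\subseteq\pw{\gamma}$, and let $K=H\cap\sym(\dot y)$. By (b) there is $\tau\in H$ with $g\equiv^K_\gamma\tau g'$, and so $\dot y^g=\dot y^{\tau g'}$. By (a) for $K$ there is $\sigma\in K$ with $p\in\sigma\tau g'$. Therefore
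\[\dot y^g=\dot y^{\sigma\tau g'}\in\dot x^{\sigma\tau g'}=\dot x^{g'}.\qedhere\]
\end{proof}

\subsection{The upper bound}
Say that a limit ordinal $\theta$ \emph{bounds} a set $A$ if, in $V[G]$, every function from $A$ to $\theta$ has bounded range.

\begin{lemma}\label{lem:stable}
Suppose that $\theta$ bounds $\sG/H$ for every $H\in\sF$. Then for each $H\in\sF$ there is $\alpha_H<\theta$ such that $g\equiv^H_{\alpha_H}g'$ implies $g\equiv^H_\alpha g'$ for all $\alpha$.
\end{lemma}

\begin{proof}
Work in $V[G]$. The type $t_\alpha(\pi G,H)$ depends only on $\alpha$ and the coset $H\pi$. To each pair of cosets assign the least $\alpha<\theta$ at which their types differ, or $0$ if there is none. Applying the hypothesis twice, these ordinals have a supremum $\alpha_H<\theta$. Then $\equiv^H_{\alpha_H}$ and $\equiv^H_\theta$ coincide on $\Gamma$.

We show by induction on $\alpha$, for all $H$ at once, that $g\equiv^H_\theta g'$ implies $g\equiv^H_\alpha g'$. Only (b) needs checking. Let $\gamma<\alpha$, $K\in\sF$ and $\tau\in H$. As $\alpha_K<\theta$, there is $\tau'\in H$ with $\tau g\equiv^K_{\alpha_K}\tau'g'$. Then $\tau g\equiv^K_\theta\tau'g'$, and the inductive hypothesis gives $\tau g\equiv^K_\gamma\tau'g'$. The other half of (b) is symmetric.
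\end{proof}

\begin{thm}\label{thm:upper}
Let $V\models\ZF+\KWP_\beta$, and suppose that $\theta$ bounds $\sG/H$ for every $H\in\sF$. Then $V[G]_\sS\models\KWP_{\beta+\theta}$. If $\theta$ also bounds some base of $\sF$, then $V[G]_\sS$ has degree less than $\beta+\theta$.
\end{thm}

\begin{proof}
Every set in $M$ is contained in $\{\dot x^G:\dot x\in\HS_\xi\}$ for some $\xi$. Fix $\xi$ and a base $B\in V$ of $\sF$. Let $R$ consist of the pairs
\[\big([\iota(\dot x),\iota(H),\alpha,t_\alpha(g,H)],\ \dot x^g\big),\]
where $\dot x\in\HS_\xi$, $H\in B$, $H\leq\sym(\dot x)$, $\alpha<\theta$ and $g\in\Gamma$. We have $R\subseteq M$, and $R$ depends on $G$ only through $\Gamma$. So $R\in M$ by Lemma~\ref{lem:member}.

In $M$, let $F(d)=x$ if $x$ is the unique set with $(d,x)\in R$. The domain of $F$ is contained in $\pw{\beta+\theta}$. Given $\dot x\in\HS_\xi$, choose $H\in B$ with $H\leq\sym(\dot x)$. Lemmas~\ref{lem:determine} and~\ref{lem:stable} give
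\[F([\iota(\dot x),\iota(H),\alpha_H,t_{\alpha_H}(G,H)])=\dot x^G.\]
Thus $\KWP^*_{\beta+\theta}$ holds, and $\beta+\theta$ is a limit. If $\theta$ bounds $B$, then $\alpha^*=\sup_{H\in B}\alpha_H<\theta$, and the restriction of $F$ to $\pw{\beta+\alpha^*+1}$ already suffices.
\end{proof}

\begin{cor}\label{cor:upper}
$(\ZFC)$ Let $\kappa$ be infinite. If $\PP$ is $\kappa^+$-c.c.\ and every $H\in\sF$ has index at most $\kappa$, then $\Vdash_\sS\KWP_{\kappa^+}$. If also $\sF$ has a base of size at most $\kappa$, then $\Vdash_\sS\KWP^*_\alpha$ for some $\alpha<\kappa^+$.
\end{cor}

\begin{proof}
The cardinal $\kappa^+$ remains regular, so Theorem~\ref{thm:upper} applies with $\beta=0$ and $\theta=\kappa^+$. In the second case the chain condition leaves at most $\kappa$ possible values for the degree.
\end{proof}

This contains \cite[Corollary~11.8]{KS}. The argument there uses elementary submodels, and hence $\DC_\kappa$. When $|\PP\cup\sG|=\kappa$, Theorem~\ref{thm:upper} with $\theta=\kappa^+$ needs only that $\kappa^+$ is regular.

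\section{Translation systems}

In this section and the next, $V\models\ZFC$ and $\beta=0$. We turn to a class of systems whose types can be computed in the ground model.

\begin{definition}
A \emph{translation system} is a system $(\PP,\sG,\sF)$ in which $\PP$ consists of the finite partial functions from a set $I$ to $2$, and $\sG$ is a subgroup of $(2^I,+)$ acting by $\pi(p)=p+\pi\restriction\dom p$.
\end{definition}

Since $\sG$ is abelian, every filter of subgroups is normal. We identify a generic filter with its union $c\in2^I$, so that $\pi$ sends $c$ to $c+\pi$. Fix a translation system $\sS$ and a generic $c$, and let $M=V[c]_\sS$.

\subsection{Derived groups}
For $H\in\sF$, let $\cl(H)$ be the closure of $H$ in $\sG$, in the topology inherited from the product $2^I$. Define
\[H^{(\alpha)}=\cl(H)\cap\bigcap\{H+K^{(\gamma)}:\gamma<\alpha,\ K\in\sF\}.\]
These are groups containing $H$. They are monotone in $H$ and decreasing in $\alpha$, so they have an eventual value $H^{(\infty)}$. Note that
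\begin{equation}\label{eq:infty}
H^{(\infty)}\subseteq H+K^{(\infty)}\quad\text{for all }H,K\in\sF.
\end{equation}
The process is modelled on Banach's transfinite weak$^*$ derived sets \cite[Annexe]{Banach}.

\begin{lemma}\label{lem:derived}
For every generic $c$ and $\pi\in\sG$, we have $c\equiv^H_\alpha c+\pi$ if and only if $\pi\in H^{(\alpha)}$.
\end{lemma}

\begin{proof}
Clause (a) says that $c+H$ and $c+\pi+H$ have the same restrictions to every finite subset of $I$. This means that $\pi\in\cl(H)$. By induction, for $\gamma<\alpha$ we have $c+\tau\equiv^K_\gamma c+\pi+\tau'$ if and only if $\pi+\tau+\tau'\in K^{(\gamma)}$. So clause (b) says that $\pi\in H+K^{(\gamma)}$ for all $\gamma<\alpha$ and $K\in\sF$.
\end{proof}

\begin{prop}\label{prop:criterion}
If $M\models\KWP^*_\alpha$, then for every $H\in\sF$ there is $K\in\sF$ with $K^{(\alpha+1)}\subseteq H^{(\infty)}$.
\end{prop}

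\begin{proof}
Choose $\delta$ with $H^{(\delta)}=H^{(\infty)}$, and let $x=t_\delta(c,H)\in M$. In $M$, let $f$ map a subset of $\pw{\alpha}$ onto $\trcl(\{x\})$, and let
\[y=\{[u,v]:f(u)\in f(v)\}\subseteq\pw{\alpha+1}.\]
The set $y$ codes $x$ in an absolute way: collapse the well-founded relation given by $y$ and take the value of largest rank. Let $\dot y\in\HS$ be a name for $y$, and let $p\subseteq c$ force that $\dot y$ codes $t_\delta(\dot c,H)$. Put $K=H\cap\sym(\dot y)$.

Let $\pi\in K^{(\alpha+1)}$. As $\pi\in\cl(K)$, some $\tau\in K$ agrees with $\pi$ on $\dom p$. Then $c'=c+\pi+\tau$ extends $p$, and $\pi+\tau\in K^{(\alpha+1)}$. By Lemmas~\ref{lem:derived} and~\ref{lem:determine}, $\dot y^{c'}=y$. Hence $t_\delta(c',H)=x$, which means that $\pi+\tau\in H^{(\delta)}$. Since $\tau\in H$, we get $\pi\in H^{(\delta)}$.
\end{proof}

\subsection{Lowering the degree}
For $\alpha>0$, let $\sF_\alpha\subseteq\sF$ be the filter generated by the groups $K^{(\gamma)}$ with $K\in\sF$ and $\gamma<\alpha$. These groups form a base of $\sF_\alpha$. Let $\sS_\alpha=(\PP,\sG,\sF_\alpha)$. Types and derived groups are still computed in $\sS$.

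\begin{prop}\label{prop:lower}
If $\alpha>0$ is at most the degree of $M$, then $M_\alpha=V[c]_{\sS_\alpha}$ has degree exactly $\alpha$.
\end{prop}

\begin{proof}
Clearly $M_\alpha\subseteq M$. We first show that $\pw{\alpha}^M\subseteq M_\alpha$. We prove by induction on $\gamma<\alpha$ that each $x\in M$ with $x\subseteq\pw{\gamma}$ lies in $M_\alpha$. The inductive hypothesis gives $x\subseteq M_\alpha$. Take a name $\dot x\in\HS_\sS$ for $x$. Intersecting with $\pw{\gamma}$, we may assume that $\Vdash\dot x\subseteq\pw{\gamma}$. Let $K=\sym(\dot x)$. By Lemmas~\ref{lem:derived} and~\ref{lem:determine}, $\dot x^{c'+\pi}=\dot x^{c'}$ for every generic $c'$ and $\pi\in K^{(\gamma)}$. Now apply Lemma~\ref{lem:member} to $\sS_\alpha$.

Next, let $A$ be a set of hereditarily $\sS_\alpha$-symmetric names. Let $R$ consist of the pairs
\[\big([\iota(\dot x),\iota(K),\gamma,t_\gamma(c+\pi,K)],\ \dot x^{c+\pi}\big),\]
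where $\dot x\in A$, $K\in\sF$, $\gamma<\alpha$, $K^{(\gamma)}\leq\sym(\dot x)$ and $\pi\in\sG$. The first coordinates lie in $\pw{\alpha}^M$, so $R\subseteq M_\alpha$. As $R$ depends only on $c+\sG$, we get $R\in M_\alpha$. By Lemma~\ref{lem:derived}, $R$ is a function, and its range contains $\dot x^c$ for each $\dot x\in A$. Thus $M_\alpha\models\KWP^*_\alpha$.

Finally, suppose that $M_\alpha\models\KWP^*_\gamma$ with $\gamma<\alpha$. The models $M_\alpha$ and $M$ have the same $\pw{\gamma+1}$, so they are equal by Proposition~\ref{prop:facts}. Then $M$ has degree less than $\alpha$, a contradiction.
\end{proof}

\section{The spectrum of Kinna--Wagner degrees}

Fix infinite cardinals $\kappa$ and $\lambda$ with $\kappa\leq2^\lambda$. We build a translation system on $\Add(\omega,\lambda)$ whose group has size at most $\kappa$ and whose derived groups take $\kappa^+$ steps to settle. By Corollary~\ref{cor:upper}, the filter will need more than $\kappa$ generators.

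\subsection{Thin sets}
Let $X$ be the topological sum of the ordinal intervals $[1,\omega^\delta]$ for $\delta<\kappa^+$, with ordinal exponentiation. The \emph{height} $r(x)$ of a point is the last exponent in its Cantor normal form. Every ordinal below $\kappa^+$ occurs as a height. For $C\subseteq X$ let $C_{\leq\gamma}=\{x\in C:r(x)\leq\gamma\}$, and define $C_{<\gamma}$ similarly.

\begin{definition}
A set $C\subseteq X$ is \emph{thin} if it is compact and, for every $\gamma$, the closure of $C_{\leq\gamma}$ is contained in $C_{\leq\gamma+1}$.
\end{definition}

Finite sets are thin, and so are finite unions of thin sets.

\begin{lemma}\label{lem:thin}
If $r(x)=\rho>0$, then $x$ is in the closure of $C_{<\rho}$ for some thin $C$.
\end{lemma}

\begin{proof}
Write $x=\zeta+\omega^\rho$ with $\zeta$ a multiple of $\omega^\rho$. If $\rho=\gamma+1$, take $C=\{\zeta+\omega^\gamma\cdot n:1\leq n<\omega\}\cup\{x\}$, in which all points other than $x$ have height $\gamma$. If $\rho$ is a limit, take $C=\{\zeta+\omega^\gamma:\gamma\leq\rho\}$, for which every $C_{\leq\gamma}$ is compact.
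\end{proof}

Each summand of $X$ has at most $\kappa$ clopen subsets. So the set of continuous functions $X\to2$ is a product of $\kappa^+\leq2^\kappa$ sets, each of size at most $\kappa$. By the Hewitt--Marczewski--Pondiczery theorem \cite[Theorem~2.3.15]{Engelking}, such a product of discrete spaces has a dense subset of size at most $\kappa$. Let $E$ be the group that this subset generates under addition modulo $2$. A compact set meets only finitely many summands, so:
\begin{enumerate}
\item[$(*)$] every continuous function $X\to2$ agrees with a member of $E$ on any given compact set.
\end{enumerate}
Both $E$ and $2^\lambda$ are vector spaces over the two-element field, and the latter has dimension $2^\lambda\geq|E|$. Fix an injective homomorphism $j\colon E\to2^\lambda$.

\subsection{The system}
Let $\sG$ be the group of eventually constant sequences $w=\langle w_m:m<\omega\rangle$ in $E$, and write $w_\infty$ for the eventual value. Then $|\sG|\leq\kappa$. We view $\sG$ as a subgroup of $2^{\omega\times\lambda}$ by sending $w$ to $(m,i)\mapsto j(w_m)(i)$. Thus $\sG$ acts on $\Add(\omega,\lambda)$ by translations.

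For $n<\omega$ and thin $C$, let $H(n,C)$ be the group of all $w\in\sG$ such that
\begin{enumerate}
\item $w_m=0$ for all $m<n$,
\item $w_m$ vanishes on $C_{\leq0}$ for all $m$,
\item $w_\infty$ vanishes on $C$.
\end{enumerate}
These groups are closed under finite intersections. Let $\sF$ be the filter they generate, and let $\sS=(\Add(\omega,\lambda),\sG,\sF)$.

The next two lemmas show that clause (3) is eventually recovered by the derived groups, but only one height at a time.

\begin{lemma}\label{lem:eventually}
If $C$ is thin and $w\in H(0,C)^{(\infty)}$, then $w_\infty$ vanishes on $C$.
\end{lemma}

\begin{proof}
We show that $w_\infty(x)=0$ for $x\in C$ by induction on $\rho=r(x)$, for all $C$ and $w$ at once.

Suppose that $\rho=0$, and choose $n$ with $w_n=w_\infty$. The group $K=H(n+1,\emptyset)$ is closed in $\sG$, so $K^{(\infty)}=K$. By \eqref{eq:infty}, $w=h+v$ with $h\in H(0,C)$ and $v\in K$. Then $w_\infty(x)=h_n(x)+v_n(x)=0$.

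Suppose that $\rho>0$, and let $D$ be thin with $x$ in the closure of $D_{<\rho}$. By \eqref{eq:infty}, $w=h+v$ with $h\in H(0,C)$ and $v\in H(0,D)^{(\infty)}$. By induction $v_\infty$ vanishes on $D_{<\rho}$, and by continuity it vanishes at $x$. Also $h_\infty(x)=0$, so $w_\infty(x)=0$.
\end{proof}

Let $N_\alpha(n,C)$ be defined like $H(n,C)$, except that in (3) we only ask that $w_\infty$ vanish on $C_{\leq\alpha}$.

\begin{lemma}\label{lem:slowly}
$N_\alpha(n,C)\subseteq H(n,C)^{(\alpha)}$.
\end{lemma}

\begin{proof}
By induction on $\alpha$. Let $w\in N_\alpha(n,C)$. If we replace $w_m$ by $0$ for all $m\geq k$, we get an element of $H(n,C)$, and these elements converge to $w$ as $k$ grows. So $w\in\cl(H(n,C))$.

Now let $\gamma<\alpha$ and $K\in\sF$, say $K\supseteq H(l,D)$. By induction and monotonicity, $N_\gamma(l,D)\subseteq K^{(\gamma)}$. So it suffices to write $w=h+v$ with $h\in H(n,C)$ and $v\in N_\gamma(l,D)$.

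The set $A=\{x\in C:w_\infty(x)=1\}$ is compact, and its points have height greater than $\alpha$. The closure $B$ of $D_{\leq\gamma}$ is compact, and its points have height at most $\gamma+1\leq\alpha$. So $A$ and $B$ are disjoint, and there is a clopen $U\supseteq B$ disjoint from $A$. The function which equals $w_\infty$ on $U$ and $0$ elsewhere is continuous. By $(*)$, some $f\in E$ agrees with it on $C\cup D$. Thus $f$ vanishes on $C$ and agrees with $w_\infty$ on $D_{\leq\gamma}$.

Choose $k\geq n,l$ such that $w_m=w_\infty$ for all $m\geq k$. Let $h_m=w_m$ for $m<k$ and $h_m=f$ for $m\geq k$. Then $h\in H(n,C)$. The sequence $v=w+h$ is $0$ below $k$, and from $k$ on it equals $w_\infty+f$, which vanishes on $D_{\leq\gamma}$. Hence $v\in N_\gamma(l,D)$.
\end{proof}

\begin{prop}\label{prop:top}
Every symmetric extension by $\sS$ has degree $\kappa^+$.
\end{prop}

\begin{proof}
The degree is at most $\kappa^+$ by Corollary~\ref{cor:upper}. Let $\alpha<\kappa^+$. Choose $x\in X$ of height greater than $\alpha+2$, and let $H=H(0,\{x\})$. By Proposition~\ref{prop:criterion}, it suffices to show that $K^{(\alpha+1)}\not\subseteq H^{(\infty)}$ for every $K\in\sF$.

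Suppose that $K\supseteq H(n,C)$. As $C$ is thin, $x$ is not in the closure of $C_{\leq\alpha+1}$. By $(*)$ there is $f\in E$ which vanishes on $C_{\leq\alpha+1}$ and has $f(x)=1$. Let $w_m=0$ for $m<n$ and $w_m=f$ for $m\geq n$. Then $w\in K^{(\alpha+1)}$ by Lemma~\ref{lem:slowly}, and $w\notin H^{(\infty)}$ by Lemma~\ref{lem:eventually}.
\end{proof}

\subsection{The exact range}

\begin{thm}\label{thm:spectrum}
$(\ZFC)$ Let $\kappa$ and $\lambda$ be any infinite cardinals. The following are equivalent for an ordinal $\alpha$:
\begin{enumerate}
\item $\alpha\leq\min\{\kappa,2^\lambda\}^+$.
\item Some translation system $(\Add(\omega,\lambda),\sG,\sF)$ with $|\sG|\leq\kappa$ forces that the degree is $\alpha$.
\item Some symmetric extension by a system $(\PP,\sG,\sF)$, where $\PP$ is c.c.c., $|\PP|\leq\lambda$ and $|\sG|\leq\kappa$, has degree $\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
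Let $\mu=\min\{\kappa,2^\lambda\}$. Assume (1). For $\alpha=0$ use the trivial group. Otherwise, carry out the construction above with $\mu$ in place of $\kappa$. By Propositions~\ref{prop:top} and~\ref{prop:lower}, the system $\sS_\alpha$ witnesses (2). Clearly (2) implies (3). In (3) we have $|\sG|\leq\mu$, since $\PP$ has at most $2^\lambda$ automorphisms. So (1) follows from Corollary~\ref{cor:upper}.
\end{proof}

\begin{cor}
$(\ZFC)$
\begin{enumerate}
\item The degrees of the symmetric extensions by Cohen forcing are exactly the ordinals $\alpha\leq(2^{\aleph_0})^+$. With countable groups they are exactly the ordinals $\alpha\leq\omega_1$.
\item For every infinite $\kappa$ there is a system with $|\PP\cup\sG|=\kappa$ which forces the failure of $\KWP^*_\alpha$ for all $\alpha<\kappa^+$.\qed
\end{enumerate}
\end{cor}

This answers Questions~11.10 and 11.9 of \cite{KS}. Their Question~7.11 asks whether it is optimal that $\HS_{\kappa^+}$ is a respect-basis when $|\PP\cup\sG|=\kappa$. It is. By \cite[Theorem~11.7]{KS}, over $\ZFC$ a respect-basis of names for elements of $\pw{\alpha}$ yields $\KWP^*_\alpha$. The names in $\HS_\alpha$ denote elements of $\pw{\alpha+1}$. So for the system in (2), no $\HS_\alpha$ with $\alpha<\kappa^+$ is a respect-basis.

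If $\kappa\geq\lambda$, the chain condition can be omitted from Theorem~\ref{thm:spectrum}(3), as $\PP$ is then automatically $\mu^+$-c.c. We do not determine the range for small groups acting on collapsing forcings.

\begin{quest}
Let $\kappa<\lambda$. When is there a system with $|\PP|\leq\lambda$ and $|\sG|\leq\kappa$ which forces degree $\lambda^+$?
\end{quest}

\section{Genericity over the stable core}

From now on $V$ is an arbitrary model of $\ZF$. The \emph{stability predicate} is
\[\St=\{(n,\alpha,\beta):n<\omega,\ 0<\alpha<\beta,\ V_\alpha\prec_{\Sigma_n}V_\beta\},\]
and the \emph{stable core} is $L[\St]\subseteq\HOD$. Friedman \cite{Friedman} defines his predicate using the sets $H_\alpha$; without choice we use the rank initial segments.

Fix an inner model $W\supseteq L[\St]$ of $\ZFC$ which is definable in $V$ without parameters. The main examples are $L[\St]$ and $\HOD$. Since $\St\cap V_\alpha\in W$ for all $\alpha$, reflection in $V$ shows that $(W,\in,\St)$ satisfies $\ZFC$ in the expanded language.

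We use class symmetric systems as in Holy, Palmer and Schilhan \cite{HPS}. The forcing and the group are classes, the filter has a base indexed by a class, and names are sets. A filter is \emph{generic over} $(W,\in,\St)$ if it meets every dense class definable there with parameters. As usual, we think of $V$ as countable when we speak of generic objects.

\begin{thm}\label{thm:core}
There are a class symmetric system $\sS=(\PP,\sG,\sF)$, definable over $(W,\in,\St)$, and a filter $G\subseteq\PP$, generic over $(W,\in,\St)$, such that
\[V=W[G]_\sS.\]
Moreover, $\sS$ satisfies the forcing theorem, and every definable dense subclass of $\PP$ has a predense subset in $W$.
\end{thm}

We combine Friedman's forcing by infinitary sentences, whose axioms come from stability, with the permutation of variables used in \cite[Theorem~12.2]{KS}. Friedman first codes $V$ by a generic class of ordinals without adding sets, which requires choice. We enumerate the ranks of $V$ generically instead, and the symmetries remove the enumerations.

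\subsection{Sentences}
Let $I=\Ord\times\omega$. In $V$, let $\QQ$ be the class of finite partial functions $q$ on $I$ with $q(\alpha,n)\in V_{\alpha+1}$, ordered by extension. Let $\QQ_\gamma$ be the set of those with domain in $\gamma\times\omega$. A \emph{generic enumeration} is a function $e$ on $I$ whose restriction to $\gamma\times\omega$ is $\QQ_\gamma$-generic over $V$, for every $\gamma$. It maps $\gamma\times\omega$ onto $V_\gamma$.

The \emph{sentences} are built in $W$ from atoms $j\mathrel{\varepsilon}i$, for $i,j\in I$, by negation and set-sized disjunction. A generic enumeration $e$ gives every sentence a truth value, where $j\mathrel{\varepsilon}i$ is true if $e(j)\in e(i)$. Let $G_e$ be the class of true sentences. A sentence $\varphi$ mentions only a set of indices, so ``$q$ forces $\varphi$'' is definable in $V$, using any large enough $\QQ_\gamma$. Call $\varphi$ \emph{valid} if the empty condition forces it.

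Let $\sG$ be the group of finitary permutations of $I$ which preserve the first coordinate. Let $\sF$ be the normal filter generated by the pointwise stabilisers $\fix(a)$ of finite sets $a\subseteq I$. The group acts on sentences through their indices. If $e$ is a generic enumeration then so is $e\circ\pi$, and $\pi G_{e\circ\pi}=G_e$. In particular, the action preserves validity.

Let $T$ be a $\sG$-invariant class of valid sentences, definable in $V$, with $T\cap V_\alpha\in W$ for all $\alpha$. Write $T\vdash\varphi$ if $\varphi$ has a set-sized proof in $W$ in the following calculus. The axioms are the members of $T$, all instances of finitary tautologies, and $\varphi\to\bigvee\Phi$ for $\varphi\in\Phi$. The rules are modus ponens and
\[\text{from }\varphi\to\chi\text{ for all }\varphi\in\Phi,\text{ infer }\textstyle\bigvee\Phi\to\chi.\]
The provable sentences are closed under these rules, by Collection and choice in $W$. They are valid, by induction on proofs.

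Let $\PP_T=\{\varphi:T\nvdash\neg\varphi\}$, with $\varphi\leq\chi$ when $T\vdash\varphi\to\chi$. Then $\sS_T=(\PP_T,\sG,\sF)$ is a class symmetric system, and each $G_e$ is a filter on $\PP_T$.

\begin{lemma}\label{lem:recover}
$W[G_e]_{\sS_T}=V$ for every generic enumeration $e$.
\end{lemma}

\begin{proof}
For $i=(\alpha,n)$ define, by recursion on $\alpha$,
\[\dot x_i=\{(j\mathrel{\varepsilon}i,\ \dot x_j):j\in\alpha\times\omega\}.\]
Each of these atoms is forced by some $q\in\QQ$, so it lies in $\PP_T$. We have $\pi(\dot x_i)=\dot x_{\pi(i)}$, so the names are hereditarily symmetric. Since $e(i)\subseteq V_\alpha$ and $e$ maps $\alpha\times\omega$ onto $V_\alpha$, induction gives $\dot x_i^{G_e}=e(i)$. Thus $V\subseteq W[G_e]_{\sS_T}$.

Conversely, let $\dot x\in\HS$ and $\fix(a)\leq\sym(\dot x)$. By induction on names we may assume that $\dot x^{G_e}\subseteq V$. Choose $\gamma$ such that $\gamma\times\omega$ contains $a$ and all indices occurring hereditarily in $\dot x$. The value $\dot x^{G_e}$ depends only on the restriction of $e$ to $\gamma\times\omega$, so it has a natural $\QQ_\gamma$-name $\dot z\in V$.

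We claim that $e\restriction a$ decides $\check y\in\dot z$ for each $y\in V$. Suppose that $q,q'\in\QQ_\gamma$ extend $e\restriction a$ and decide it differently. There is $\pi\in\fix(a)$ such that $q\circ\pi^{-1}$ is compatible with $q'$. Let $e'$ be a generic enumeration extending both. Then $e'\circ\pi$ extends $q$ and $e'$ extends $q'$. But $\pi$ fixes $\dot x$, so $\dot x^{G_{e'\circ\pi}}=\dot x^{G_{e'}}$, a contradiction.

Therefore $\dot x^{G_e}=\{y\in V:e\restriction a\Vdash\check y\in\dot z\}$, which is a set in $V$.
\end{proof}

\subsection{Axioms from stability}
It remains to find a class $T$, definable over $(W,\in,\St)$, which makes $G_e$ generic.

For each standard $n$, let $\sC_n=\{\alpha>0:V_\alpha\prec_{\Sigma_n}V\}$. This unbounded class is definable over $(W,\in,\St)$. Indeed, $\sC_0$ consists of all nonzero ordinals, and
\[\sC_{n+1}=\{\alpha\in\sC_n:(n+1,\alpha,\beta)\in\St\text{ for all }\beta\in\sC_n\text{ above }\alpha\}.\]
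For the inclusion from left to right, use that $\Sigma_{n+1}$ statements pass upwards from $V_\beta$ to $V$ when $\beta\in\sC_n$. For the other, take $\beta\in\sC_{n+1}$.

Fix $k$ so large that every $\alpha\in\sC_k$ is a limit ordinal for which $V_\alpha$ is correct about $W$, $\St$, sentences, $\QQ$, and the relation ``$q$ forces $\varphi$''. For such $\alpha$ we have $\QQ\cap V_\alpha=\QQ_\alpha$, and sentences in $V_\alpha$ have their indices in $\alpha\times\omega$.

For a formula $\psi(u,v)$ in the language $\{\in,\St\}$, $\alpha\in\sC_k$ and $z\in W\cap V_\alpha$, let
\[D_\alpha(\psi,z)=\{\varphi:\varphi\text{ is a sentence and }(W\cap V_\alpha,\in,\St\cap V_\alpha)\models\psi(\varphi,z)\}.\]
This is a set in $W$. Let $\psi^*(q,z)$ be the $\in$-formula
\begin{quote}
some extension of $q$ in $\QQ$ forces a sentence $\varphi$ such that $\psi(\varphi,z)$ holds in $(W,\in,\St)$,
\end{quote}
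written out using the definitions of $W$ and $\St$. From $\psi$ we can compute a number $n(\psi)$ such that $\psi^*$ is logically equivalent to a $\Sigma_{n(\psi)}$ formula. By the choice of $k$, for $q\in\QQ_\alpha$ we have $V_\alpha\models\psi^*(q,z)$ exactly when some extension of $q$ in $\QQ_\alpha$ forces a member of $D_\alpha(\psi,z)$.

\begin{definition}
$T_{\St}$ is the closure under $\sG$ of the class of sentences
\[\textstyle\bigvee D_\beta(\psi,z)\to\bigvee D_\alpha(\psi,z),\]
where $\alpha,\beta\in\sC_k$, $z\in W\cap V_\alpha$, and $(n(\psi),\alpha,\beta)\in\St$.
\end{definition}

This class is definable over $(W,\in,\St)$.

\begin{lemma}\label{lem:valid}
Every member of $T_{\St}$ is valid.
\end{lemma}

\begin{proof}
It suffices to treat the displayed sentences. If one is not valid, some $q\in\QQ_\beta$ forces both a member of $D_\beta(\psi,z)$ and $\neg\bigvee D_\alpha(\psi,z)$. Let $q_0=q\restriction(\alpha\times\omega)\in V_\alpha$. Then $V_\beta\models\psi^*(q_0,z)$, and so $V_\alpha\models\psi^*(q_0,z)$. Hence some $q_1\in\QQ_\alpha$ extending $q_0$ forces a member of $D_\alpha(\psi,z)$. But $q_1$ is compatible with $q$, a contradiction.
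\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $T=T_{\St}$, $\sS=\sS_T$, and $G=G_e$ for a generic enumeration $e$. By Lemmas~\ref{lem:recover} and~\ref{lem:valid}, $W[G]_\sS=V$.

Let $D\subseteq\PP_T$ be a dense class, defined over $(W,\in,\St)$ by $\psi(\cdot,z)$. Choose $m\geq k,n(\psi)$ so large that $D_\beta(\psi,z)=D\cap V_\beta$ whenever $\beta\in\sC_m$ and $z\in V_\beta$. Fix $\alpha\in\sC_m$ with $z\in V_\alpha$, and let $\chi=\bigvee(D\cap V_\alpha)$.

We claim that $T\vdash\chi$. Otherwise $\neg\chi$ is a condition, and there is $\varphi\in D$ with $T\vdash\varphi\to\neg\chi$. Choose $\beta\in\sC_m$ above $\alpha$ with $\varphi\in V_\beta$. Then $(n(\psi),\alpha,\beta)\in\St$, so $\bigvee(D\cap V_\beta)\to\chi$ belongs to $T$. Thus also $T\vdash\varphi\to\chi$. So $T\vdash\neg\varphi$, contradicting $\varphi\in\PP_T$.

It follows that $\chi$ is true under $e$, and so $G$ meets $D$. It also follows that $D\cap V_\alpha$ is predense: if $p$ were incompatible with all its members, the infinitary rule would give $T\vdash\chi\to\neg p$, and hence $T\vdash\neg p$.

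Finally, the sentences modulo $T$-provable equivalence form a Boolean algebra in which every set in $W$ has a supremum, namely its disjunction. So the usual recursion assigns a sentence as Boolean value to each of $\dot x\in\dot y$ and $\dot x=\dot y$. This gives the forcing theorem for atomic formulas. The general case follows by the usual induction, with quantifiers ranging over $\HS$.
\end{proof}

\begin{remark}
The same construction recovers the theorem that every set lies in a set-sized symmetric extension of $\HOD$. Take $W=\HOD$, and let $T$ consist of all valid sentences. A sentence with indices in $\gamma\times\omega$ is determined up to equivalence by the set of $q\in\QQ_\gamma$ which force it. So for a large enough limit $\rho$, the set $\PP'\in\HOD$ of such conditions in $V_\rho$ represents all of them. If $D\in\HOD$ is dense in $\PP'$, then $\bigvee D$ is valid, since otherwise its negation would be equivalent to a member of $\PP'$ with no extension in $D$. So $G_e\cap\PP'$ is generic over $\HOD$. The names $\dot x_i$ for $i\in\gamma\times\omega$ put every element of $V_\gamma$ into the corresponding symmetric extension. Here the filter is fully generic, whereas the one constructed in \cite[\S12]{KS} is only shown to be symmetrically generic.
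\end{remark}

Neither the proper class nor the predicate can be removed from Theorem~\ref{thm:core}. A set-sized symmetric extension of a model of $\ZFC$ satisfies some Kinna--Wagner Principle, while the Bristol model satisfies none \cite{Bristol}.

For the predicate, the argument of Hamkins and Reitz applies unchanged. From an inaccessible cardinal they obtain a countable transitive model of $\ZFC$ in which $\HOD=L$ and the satisfaction class of $L$ is definable \cite[\S3]{HR}. Suppose that this model were a symmetric extension of its $\HOD$ by a class system which is definable there and satisfies the forcing theorem. Some condition would force that a fixed formula defines the satisfaction class of $L$, together with enough of $\ZF$ to compute $L$ correctly. That class is unique, so the forcing relation would define it in $L$. This contradicts Tarski's theorem.

\end{document}
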